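\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CB}{{\cal B}}
\newcommand{\CV}{{\cal V}}
\newcommand{\CP}{{\cal P}}

\title{Dimensional Reduction and a Sharp Quadratic Correction\\ to the Local Bekenstein Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We reduce the null energy condition from $D+1$ to $D\ge3$ dimensions along an asymptotically AdS direction. The result is a local Bekenstein bound with a \emph{negative} correction, quadratic in the entropy flux. The correction has a logarithmic kernel in the transverse directions, and we determine its optimal coefficient. For holographic theories this proves the strengthened quantum null energy condition proposed by Franken et al., and exceeds it by a logarithm. A bulk $U(1)$ field adds a similar term in the charge flux. When the extra dimension ends on a brane, the positive correction of Bak and Yee is the contact term of an exact formula. We compute the next term. It is negative, and it forbids saturation of the covariant entropy bound at nonzero expansion.
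\end{abstract}

\section{Introduction}

According to the holographic principle \cite{TH,SU}, the information in a region is limited by an area. Bousso \cite{BO} made this precise for the entropy crossing a lightsheet. Flanagan, Marolf and Wald \cite{FMW} strengthened his statement to the generalized covariant entropy bound (GCEB), in which the limit is the area lost along the sheet divided by $4G$. Apart from an initial condition, the GCEB follows from one inequality between the entropy flux $s$ and the null energy \cite{BFM,ST},
\be\label{lbb}
\frac{ds}{d\lambda}\le 2\pi T_{kk}\,,
\ee
called the local Bekenstein bound. Bak and Yee \cite{BY} asked what this bound in higher dimensions implies in $D$ dimensions. By reduction on warped circles they arrived at
\be\label{by}
\frac{ds}{d\lambda}\le 2\pi T_{kk}+\frac{4G}{D-2}\,s^2\,.
\ee
Their correction weakens the bound, and it allows the GCEB to be saturated at nonzero expansion.

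Both inequalities have since acquired a microscopic meaning, with $s$ defined as a shape derivative of entanglement entropy. Then (\ref{lbb}) is the quantum null energy condition (QNEC) \cite{QFC}, which is now a theorem \cite{BFKLW,KL,BFKW,CF}. Inequality (\ref{by}) becomes restricted quantum focusing, which Shahbazi-Moghaddam proved on braneworlds \cite{SM}. In two dimensional conformal theories the QNEC holds with an additional term $-\frac6c s^2$ on the right \cite{Wall2,KL}. For $D>2$, the additional terms derived in \cite{KL} and proposed in \cite{BD} are proportional to the expansion, so they vanish on a null plane. Moreover, in holographic theories the contact part of the QNEC is an equality \cite{LLS}, so no strictly local term can be subtracted. Franken, Kaya, Rondeau, Shahbazi-Moghaddam and Tran \cite{FKRST} therefore considered deformations of small transverse width $\Sigma$. Guided by restricted focusing in states near the vacuum, they conjectured that a term proportional to $\Sigma^{D-2}s^2$ can be subtracted in every state. They left both the proof and the coefficient open.

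In this note we derive such a term by dimensional reduction along an asymptotically AdS direction of radius $L$. The only energy condition we need in $D+1$ dimensions is the null energy condition, which is weaker than the hypothesis of \cite{BY}. Let a cut of a null plane be displaced along the generators with a profile $f(y)\ge0$, and let $\dot s$ be the resulting rate of change of $s$. Our main result is
\be\label{main}
\dot s(y)\ \le\ 2\pi T_{kk}(y)f(y)-\kappa\,s(y)^2\int d^{D-2}y'\,f(y')\,\log_+\frac{\ell}{|y-y'|}\,,
\ee
where $\log_+=\max(\log,0)$ and
\be\label{kappa}
\kappa=4(D-1)(D-2)\,I_D\,\frac{\tilde G}{L^{D-1}}\,,\qquad
I_D=\frac{\Gamma(D-1)^2\,\Gamma(\frac{3D}2-1)}{\pi^{\frac D2-1}\,\Gamma(\frac D2)^2\,\Gamma(2D-2)}\,.
\ee
Here $\tilde G$ is the higher dimensional Newton constant. The length $\ell>0$ depends on the state, the cut and the point, but not on $f$. The state need not be symmetric or close to the vacuum. We also prove a matching inequality in the other direction for vacuum bulk geometries, so that neither $\kappa$ nor the logarithm can be improved.

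Gravity in $D$ dimensions is decoupled in (\ref{main}). To compare with (\ref{by}) at finite $G$, we also let the extra dimension end on a brane. There we find the leading term by which (\ref{by}) falls short of equality. It is again quadratic in $s$.

Section 2 reviews the local bounds. Section 3 carries out the reduction for an AdS end, for a bulk gauge field and for a brane. Section 4 draws the consequences, and Section 5 discusses what remains open.

\section{Review of the Local Bekenstein Bound}

Consider a lightsheet with affine generator $k$, expansion $\theta$ and shear $\sigma$. In infinitesimal form the GCEB reads
\be
\Theta\equiv\theta+4Gs\le0\,.
\ee
The Raychaudhuri and Einstein equations give
\be\label{ray}
\frac{d\theta}{d\lambda}=-\frac{\theta^2}{D-2}-\sigma^2-8\pi G\,T_{kk}\,.
\ee
Hence (\ref{lbb}) makes $\Theta$ nonincreasing, and the GCEB holds if it holds initially. At a point where $\Theta=0$ one has
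\be
\frac1{4G}\frac{d\Theta}{d\lambda}=\frac{ds}{d\lambda}-2\pi T_{kk}-\frac{4G}{D-2}s^2-\frac{\sigma^2}{4G}\,.
\ee
On a shear-free sheet, (\ref{by}) at such a point says exactly that $d\Theta/d\lambda\le0$. This is the restricted focusing condition. When (\ref{lbb}) is imposed for both orientations of the generator, as in \cite{BY}, it also implies the null energy condition $T_{kk}\ge0$.

To go beyond an entropy current, describe a cut of the sheet by $\lambda=V(y)$, with area element $\sqrt h$. Let $S[V]$ be the entropy of the side that grows with $V$, and define
\be
s(y)=\frac1{\sqrt h}\frac{\delta S}{\delta V(y)}\,.
\ee
We consider deformations $V\to V+tf$ and write a dot for $\partial_t$ at $t=0$. If the entropy is carried by a current, then $s$ is its flux and $\dot s=f\,ds/d\lambda$. In general $\dot s(y)$ depends on $f$ at other points as well. The amount by which (\ref{lbb}) fails to be an equality is
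\be
\CD[f]\equiv2\pi T_{kk}f-\dot s\,.
\ee
On a null plane the QNEC, together with strong subadditivity, states that $\CD[f]\ge0$ for $f\ge0$. The proposal of \cite{FKRST}, their eq.~(1.26), is that for a bump $f$ of unit height and width $\Sigma$,
\be\label{conj}
\CD[f]\ge\kappa'\,\Sigma^{D-2}s^2\qquad(\Sigma\to0)
\ee
with some constant $\kappa'>0$.

\section{Dimensional Reduction along a Warped Direction}

Quantities in $D+1$ dimensions carry a tilde. We work with classical Einstein gravity in $D+1$ dimensions. The $D$ dimensional entropy is the area, divided by $4\tilde G$, of the extremal surface $X$ that ends on the cut \cite{RT,HRT}. Let $\tilde h$ be the induced metric of $X$ and $dA$ its area element.

A normal deformation $\xi$ that keeps $X$ extremal solves the Jacobi equation $(\nabla^\perp)^2\xi+Q\xi=0$. Here $Q$ is the symmetric form
\be
Q_{\xi\xi'}=\tilde B^{(\xi)}_{ab}\tilde B^{(\xi')ab}+\tilde h^{ab}\tilde R(\xi,e_a,\xi',e_b)\,,\qquad
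\tilde B^{(\xi)}_{ab}=\tilde g(\tilde\nabla_a\xi,e_b)\,.
\ee
Our sign convention makes the curvature term equal to $-(D-1)\tilde g(\xi,\xi')$ in AdS of unit radius. Choose null normals with $\tilde g(\hat k,\hat n)=1$, and put $\xi=\alpha\hat k+\beta\hat n$ and $\omega_a=\tilde g(\tilde\nabla_a\hat k,\hat n)$. The Jacobi equation becomes
\be\label{jac}
-(\nabla-\omega)^2\beta-Q_{\hat k\hat n}\,\beta=Q_{\hat k\hat k}\,\alpha\,,\qquad
-(\nabla+\omega)^2\alpha-Q_{\hat k\hat n}\,\alpha=Q_{\hat n\hat n}\,\beta\,.
\ee
For a null normal $k$ one has
\be\label{Qkk}
Q_{kk}=\tilde B^{(k)}_{ab}\tilde B^{(k)ab}+\tilde R_{kk}\,,
\ee
and both terms are nonnegative under the null energy condition. This form of the equation, and its relation to the nesting of extremal surfaces, are due to Engelhardt and Fischetti \cite{EF}. That the term $\tilde R_{kk}$ contributes to $\CD$ was seen perturbatively in \cite{LLS,KKL}. Our bounds come from the first term. An entropy flux in $D$ dimensions forces a shear in $D+1$ dimensions, even when the $D$ dimensional sheet is a plane.

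\subsection{The asymptotically AdS case}

Set $L=1$ and $\eta=-2\,du\,dv+dy^2$. Take a region whose edge contains an open piece $v=V(y)$ of the null plane $u=0$, so that $T_{kk}=T_{vv}$ and $\sqrt h=1$. The rest of the edge is arbitrary. Profiles $f$ are smooth and compactly supported in this piece. We assume the setting of the holographic proof of the QNEC \cite{KL}, namely the following three conditions.

\medskip\noindent
(a) The bulk obeys the null energy condition, $\tilde R_{kk}\ge0$.

\medskip\noindent
(b) For some $0<\epsilon\le1$, the metric near the boundary is $\tilde g=z^{-2}\bar g$ with
\be\label{fg}
\bar g=dz^2+\Big[(1+\phi)\eta_{\mu\nu}+\frac{16\pi\tilde G}{D}z^DT_{\mu\nu}+O(z^{D+\epsilon})\Big]dx^\mu dx^\nu\,,
\ee
where $\phi=O(z^\epsilon)$ and $\partial_\mu\phi=O(z^{D-2+\epsilon})$. Near this piece of the edge, $X$ is a graph
\be\label{graph}
u=U=z^DU_D(y)+O(z^{D+\epsilon})\,,\qquad v=\CV=V(y)+O(z^{1+\epsilon})\,.
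\ee
The coefficients are smooth, and the remainders keep their order under $z\partial_z$, $\partial_\mu$ and $\partial_t$. The function $\phi$ allows for relevant couplings and light scalars. We exclude the exceptional deformations for which $s$ itself diverges \cite{LLS}.

\medskip\noindent
(c) The surface $X$ and the entropy depend smoothly on $V$, and for $f\ge0$ the surface moves outward in a spacelike or null direction. The first property excludes an entanglement phase transition at the given cut. The second is entanglement wedge nesting, which Wall derived from (a) for maximin surfaces (\cite{Wall}, Theorem 17).

\medskip
Below, $C$ and $c$ denote positive constants that do not depend on $f$, and $\partial$ stands for derivatives in $(z,y)$.

\paragraph{Geometry near the boundary.}
The first variation of the area is the boundary term $-\int z^{1-D}\bar g(\partial_zX,\dot X)\,dy$ as $z\to0$. This gives the known relation \cite{KL}
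\be
4\tilde G\,s=D\,U_D\,.
\ee
Put $F=u-U$ and $H=v-\CV$. From (\ref{fg}) and (\ref{graph}),
\be
\bar g^{-1}(dF,dF)=-\frac{16\pi\tilde G}{D}T_{vv}z^D+O(z^{D+\epsilon})\,,\qquad
\bar g^{-1}(dF,dH)=-1+O(z^\epsilon)\,,
\ee
and $\bar g^{-1}(dH,dH)=O(1)$. We used $2D-2\ge D+\epsilon$. The null normals of $X$, normalized by $\bar g(k,n)=1$, are therefore given by
\be
\bar g(k,\cdot)=-dF+\gamma\,dH\,,\qquad \bar g(n,\cdot)=(1+O(z^\epsilon))\,dH+O(1)\,dF\,,
\ee
with $\gamma=\frac{8\pi\tilde G}{D}T_{vv}z^D+O(z^{D+\epsilon})$. Write the normal part of $\dot X$ as $ak+bn$. Then $a=\bar g(n,\dot X)$ and $b=\bar g(k,\dot X)$, that is,
\be\label{ab}
a=f+O(z^\epsilon)\,,\qquad b=\frac{4\tilde G}{D}\,\CD[f]\,z^D+O(z^{D+\epsilon})\,.
\ee
Nesting says that $a,b\ge0$ when $f\ge0$. In particular $\CD[f]\ge0$, which is the argument of \cite{KL}.

Next we compute the shear. On vectors tangent to $X$,
\be
\bar g(\bar\nabla_ak,e_b)=-\bar\nabla_a\bar\nabla_bF+\gamma\,\bar\nabla_a\bar\nabla_bH=\partial_a\partial_bU+O(z^{D-2+\epsilon})\,.
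\ee
Indeed, every Christoffel term contains one of $\partial_\mu\phi$, $\partial_z\phi\,\partial U$, $\gamma$, or a derivative of the $O(z^D)$ part of the metric. The induced metric of $\bar g$ is $\delta_{ab}+O(z^\epsilon)$. Passing from $\bar g$ to $\tilde g$ subtracts $(k^z/z)\delta^a_b$ from the mixed components, and $k^z=\partial_zU+O(z^{D+\epsilon})$. In the coordinates $(z,y)$ we obtain
\be\label{shear}
\tilde B^{(k)a}{}_b=4\tilde G s\,z^{D-2}\,{\rm diag}(D-2,-1,\dots,-1)+O(z^{D-2+\epsilon})\,.
\ee

Place the point of interest at $y=0$, and define
\be\label{q}
r=\sqrt{z^2+|y|^2}\,,\qquad q=(D-1)(D-2)\big(4\tilde Gs(0)\big)^2\,.
\ee
By (\ref{Qkk}), (\ref{shear}) and (a), for small $r$,
\be\label{lower}
Q_{kk}\ge(q-Cr^\epsilon)\,z^{2D-4}\,.
\ee
If $\tilde R_{kk}=O(z^{2D-4+\epsilon})$, as is the case in a vacuum bulk, we also have
\be\label{upper}
Q_{kk}\le(q+Cr^\epsilon)\,z^{2D-4}\,.
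\ee
For $q=0$, (\ref{main}) is just $\CD[f]\ge0$. From now on we take $q>0$.

Now use (\ref{jac}) with $\hat k=zk$, $\hat n=zn$, $\alpha=a/z$ and $\beta=b/z$. The Christoffel symbols of $\bar g$ are $O(z^{\epsilon-1})$, and so are the components $\omega_a$. In frames built from $z\partial_z$ and $z\partial_\mu$, the curvature of $\tilde g$ differs from that of AdS by $O(z^\epsilon)$. In the same frames $\tilde B^{(\hat k)}$ and $\tilde B^{(\hat n)}$ are $O(z^\epsilon)$. Hence $Q_{\hat k\hat n}=-(D-1)+O(z^\epsilon)$, and (\ref{jac}) takes the form
\be\label{sys}
\CL b=Q_{kk}\,a\,,\qquad \CL^*a=Q_{nn}\,b\,,\qquad 0\le Q_{nn}\le Cz^{\epsilon-2}\,.
\ee
Here $\CL^*$ is the adjoint of $\CL$ with respect to $dA=z^{1-D}(1+O(z^\epsilon))\,dz\,dy$. Each of the two operators equals $-\Delta$ plus an error $E$, where
\be\label{err}
\Delta=\partial_z^2-\frac{D-1}{z}\partial_z+\partial_y^2\,,\qquad
|E\varphi|\le Cz^{\epsilon-2}\big(|\varphi|+z|\partial\varphi|+z^2|\partial^2\varphi|\big)\,.
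\ee

Let $\Phi$ and $\Psi$ be test functions that are $C^2$ for $z>0$ and vanish outside a small half ball. Green's formula and (\ref{sys}) give
\be\label{green}
\int_{z>\delta}\Big[b\,(\CL^*\Phi-Q_{nn}\Psi)+a\,(\CL\Psi-Q_{kk}\Phi)\Big]dA=-\CB_\delta(\Phi,b)-\CB_\delta(\Psi,a)\,.
\ee
With $[\varphi]=|\varphi|+z|\partial\varphi|$, the boundary terms are
\be
\CB_\delta(\Phi,b)=\int_{z=\delta}z^{-D}\Big(\Phi\,z\partial_zb-b\,z\partial_z\Phi+O(z^\epsilon)[\Phi][b]\Big)dy\,.
\ee
We shall apply (\ref{green}) three times. The remainders in (\ref{ab}) depend on $f$, but they enter only through the limit $\delta\to0$ at fixed $f$.

\paragraph{Control of the interior.}
We know nothing about $X$ far from the boundary, so we first bound its influence. Fix $R$ so small that $Q_{kk}\ge cz^{2D-4}$ for $z,|y|\le R$. We claim that there is an $r_0>0$ such that
\be\label{L1}
\int_{r<r_0}(a+b)\,dz\,dy\le C\int f\,dy
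\ee
for every $f\ge0$ supported in $|y|\le R$.

Let $w=1-|y|^2/R^2-(z/z_0)^\epsilon$. Then
\be
-\Delta w=\frac{2(D-2)}{R^2}-\epsilon(D-\epsilon)\,z_0^{-\epsilon}z^{\epsilon-2}\,.
\ee
Where $w>0$ we have $|Ew|\le Cz^{\epsilon-2}$, uniformly in $z_0$. In $\CL^*(w^3)$ the term quadratic in $\partial w$ is nonpositive by ellipticity. Thus, for small $z_0$, the function $\Phi=w_+^3$ obeys $\CL^*\Phi\le-w_+^2z^{\epsilon-2}$. Insert it in (\ref{green}) with $\Psi=0$, and use (\ref{ab}) and $a,b\ge0$. This gives
\be
c\int w_+^3\,(z^{D-3}a+b)\,dz\,dy\le4\tilde G\int\Phi(0,y)\,\CD[f]\,dy\,.
\ee
Choose a fixed profile $f_1\ge0$ that equals one on $|y|\le R$. Since $\CD[f]\ge0$ and the second variation of $S$ is symmetric,
\be
\int\Phi(0,y)\,\CD[f]\le\int f_1\,\CD[f]=\int f\,\CD[f_1]\le C\int f\,.
\ee
So (\ref{L1}) holds on some half ball $r<r_1$, with $z^{D-3}a$ in place of $a$.

To remove the weight, take $\Phi=0$ and $\Psi=z^{D+1}\zeta^D$, where $\zeta=(r_1^2-r^2)_+$. We have $\Delta z^{D+1}=(D+1)z^{D-1}$. After decreasing $r_1$ if necessary, (\ref{err}) and Young's inequality give
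\be
\CL\Psi\le z^{D-1}\big(-D\zeta^D+Cz\,\zeta^{D-1}+Cz^2\zeta^{D-2}\big)\le z^{D-1}\big(-\zeta^D+Cz^D\big)
\ee
for $r<r_1$. The boundary term in (\ref{green}) tends to zero, so $\int a\,\CL\Psi\,dA=\int b\,Q_{nn}\Psi\,dA\ge0$. Therefore
\be
\int\zeta^Da\,dz\,dy\le C\int_{r<r_1}z^Da\,dz\,dy\le C\int f\,.
\ee
This proves (\ref{L1}) with $r_0=r_1/2$.

\paragraph{The singular test functions.}
For any function $\varphi$,
\be
\Delta(z^D\varphi)=z^D\Delta_{2D}\varphi\,,\qquad \Delta_{2D}=\partial_z^2+\frac{D+1}z\partial_z+\partial_y^2\,.
\ee
The operator $\Delta_{2D}$ is the flat Laplacian on $\mathbb R^{D+2}\times\mathbb R^{D-2}$, with $z$ the radius in the first factor. Its fundamental solution gives the boundary-to-bulk propagator of $\Delta$, familiar from \cite{LLS},
\be
P=c_D\,\frac{z^D}{r^{2D-2}}\,,\qquad c_D=\frac{\Gamma(D-1)}{\pi^{\frac D2-1}\Gamma(\frac D2)}\,.
\ee
It satisfies $\Delta P=0$ and $\int P\,dy=1$ for every $z$. To absorb the errors (\ref{err}) we use $W=(3r^\epsilon-z^\epsilon)P$. Direct differentiation gives
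\be\label{W}
-\Delta W=\epsilon\Big[3(2D-2-\epsilon)r^{\epsilon-2}-4(D-1)\frac{z^\epsilon}{r^2}+(D+\epsilon)z^{\epsilon-2}\Big]P\ \ge\ \epsilon D\,z^{\epsilon-2}P\,,
\ee
because $3(2D-3)\ge4(D-1)$ for $D\ge3$.

We also need a function $\psi$ with $-\Delta(z^D\psi)=z^{2D-4}P$. Equivalently,
\be\label{psi}
-\Delta_{2D}\psi=\frac{c_D}{r^2}\Big(\frac zr\Big)^{2D-4}\,.
\ee
On the sphere $S^{2D-1}$ the quantity $z^2/r^2$ has the beta distribution with parameters $\frac D2+1$ and $\frac D2-1$. The mean of $c_D(z/r)^{2D-4}$ is therefore
\be
c_D\,\frac{\Gamma(\frac{3D}2-1)\,\Gamma(D)}{\Gamma(\frac D2+1)\,\Gamma(2D-2)}=\frac{2D-2}{D}\,I_D\,.
\ee
The remainder is smooth with zero mean, so it is minus the spherical Laplacian of a smooth function $\psi_0$ of $z^2/r^2$. Since $-\Delta_{2D}\log(1/r)=(2D-2)/r^2$, a solution of (\ref{psi}) is
\be\label{psisol}
\psi=\frac{I_D}{D}\log\frac1r+\psi_0\,.
\ee
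It obeys $|\partial^j\psi|\le Cr^{-j}$ for $j=1,2$.

Now define
\be
\Phi_\pm=P\pm MW\,,\qquad \Psi_\pm=z^D\big(q\psi\mp z^{\epsilon/2}\big)\,.
\ee
We show that for suitable $M$ and $r_*\le r_0$,
\be\label{signs}
\pm(\CL^*\Phi_\pm-Q_{nn}\Psi_\pm)\ge0\,,\qquad \pm(\CL\Psi_\pm-Q_{kk}\Phi_\pm)\ge0\qquad(r<r_*)\,.
\ee
The lower sign will use only (\ref{lower}), and the upper sign will use (\ref{upper}).

In the region $3Mr^\epsilon\le1$ we have $0\le\Phi_\pm\le2P$. There the error $E\Phi_\pm$ and the term $Q_{nn}\Psi_\pm$ are both bounded by $Cz^{\epsilon-2}P$, with $C$ independent of $M$. By (\ref{W}), the first inequality in (\ref{signs}) holds once $M$ is large. Fix such an $M$. For the second inequality,
\be
-\Delta\Psi_\pm=q\,z^{2D-4}P\pm\frac\epsilon2\Big(D+\frac\epsilon2\Big)z^{D-2+\epsilon/2}\,,\qquad
|E\Psi_\pm|\le Cz^{D-2+\epsilon}\log\frac1z\,,
\ee
while (\ref{lower}) or (\ref{upper}) gives
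\be
\pm\big(Q_{kk}\Phi_\pm-q\,z^{2D-4}P\big)\le Cr^\epsilon z^{2D-4}P\le Cz^{D-2+\epsilon}\,.
\ee
The term of order $z^{D-2+\epsilon/2}$ dominates both errors when $r_*$ is small. This proves (\ref{signs}).

\paragraph{The bound.}
Let $\chi(r)\ge0$ be a smooth cutoff that equals one for $r\le r_*/2$ and vanishes for $r\ge r_*$. Let $f\ge0$ be supported in $|y|\le r_*/2$. Insert $\chi\Phi_\pm$ and $\chi\Psi_\pm$ in (\ref{green}).

The terms in which no derivative acts on $\chi$ have the sign $\pm$, by (\ref{signs}) and $a,b\ge0$. On the support of $\partial\chi$, both $[\Phi_\pm]$ and $[\Psi_\pm]$ are $O(z^D)$. The remaining terms are thus at most $C(a+b)z^{D-1}$ in size. By (\ref{L1}) their integral against $dA$ is at most $C\int f$.

Next let $\delta\to0$ in the boundary terms. The kernel $P$ tends to a delta function. The kernel $z\partial_zP$ is bounded by $CP$ and has zero integral, so it tends to zero against continuous functions. Also $\int r^\epsilon P\,dy\to0$. With (\ref{ab}) we find
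\be
\CB_\delta(\chi\Phi_\pm,b)\to4\tilde G\,\CD[f](0)\,,\qquad
\CB_\delta(\chi\Psi_\pm,a)\to-Dq\int f(y)\,\psi(0,y)\,dy\,.
\ee
The second limit follows by dominated convergence, since $\log|y|$ is locally integrable. Using (\ref{psisol}), we arrive at
\be\label{two}
\pm\Big(\CD[f](0)-\frac{q\,I_D}{4\tilde G}\int f(y)\log\frac1{|y|}\,dy\Big)\le C\int f\,dy\,.
\ee
By (\ref{q}), $qI_D/4\tilde G=\kappa\,s(0)^2$.

Take the lower sign in (\ref{two}) and absorb $C$ into the logarithm. This gives a length $\ell\le r_*/2$ such that
\be
\CD[f](0)\ge\kappa\,s(0)^2\int f(y)\log\frac\ell{|y|}\,dy
\ee
whenever $f\ge0$ is supported in $|y|<\ell$. For a general $f\ge0$, write $f=\chi_jf+(1-\chi_j)f$, with smooth cutoffs $\chi_j$ increasing to the indicator function of $|y|<\ell$. The map $\CD$ is linear and $\CD[(1-\chi_j)f]\ge0$. Letting $j\to\infty$ proves (\ref{main}) under the conditions (a), (b) and (c). The factor $L^{1-D}$ in (\ref{kappa}) is restored by dimensional analysis.

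If in addition $\tilde R_{kk}=O(z^{2D-4+\epsilon})$, both signs of (\ref{two}) are available. At any point with $s\neq0$, and for $f\ge0$ supported near that point, we then have
\be\label{sharp}
\CD[f](y)=\int dy'\,f(y')\Big(\kappa\,s(y)^2\log\frac1{|y-y'|}+O(1)\Big)\,,
\ee
with an error uniform in $f$. Hence (\ref{main}) becomes false if $\kappa$ is increased or if the logarithm is replaced by a more singular kernel.

\subsection{The case of a bulk $U(1)$ gauge field}

Suppose that the bulk contains a gauge field with action $-\frac1{4e^2}\int{\cal F}^2$, and that all other matter obeys the null energy condition separately. A boundary current $J_\mu$ without a source corresponds to
\be
{\cal F}_{z\mu}=e^2z^{D-3}J_\mu+O(z^{D-3+\epsilon})\,,\qquad {\cal F}_{\mu\nu}=O(z^{D-2})\,.
\ee
Since $k=(1+O(z^\epsilon))\partial_v+O(z^{D-1})$, the gauge field contributes to $\tilde R_{kk}$ the amount
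\be
\frac{8\pi\tilde G}{e^2}\,\tilde g^{MN}{\cal F}_{Mk}{\cal F}_{Nk}=8\pi\tilde G\,e^2J_v^2\,z^{2D-4}+O(z^{2D-4+\epsilon})\,.
\ee
This has the same power of $z$ as the squared shear. The argument of Section 3.1 used $q$ only through (\ref{lower}) and (\ref{upper}). It therefore applies with $q$ increased by $8\pi\tilde Ge^2J_v^2$, and yields
\be\label{gauge}
\dot s\le2\pi T_{kk}f-\Big(\kappa\,s^2+\frac{2\pi e^2I_D}{L^{D-3}}\,J_k^2\Big)\int dy'\,f(y')\log_+\frac\ell{|y-y'|}\,.
\ee
In Einstein--Maxwell theory (\ref{upper}) holds as well, so the bracket in (\ref{gauge}) is optimal. As in the Kaluza--Klein reduction of \cite{BY}, the gauge field tightens the bound. Here it does so through the charge flux, with no electromagnetic field present in $D$ dimensions.

\subsection{The case of a brane}

Now let a smooth bulk end on a brane of pure tension \cite{RS}. The extrinsic curvature of the brane is then proportional to its metric, so its null geodesics are also bulk geodesics. Gravity on the brane has $G=(D-2)\tilde G/L$. As in \cite{BY}, we define $T_{kk}$ by the $D$ dimensional Einstein equation, so (\ref{ray}) is exact.

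The area of $X$ divided by $4\tilde G$ is now the generalized entropy of the brane region \cite{Emp,SM}. We assume that $X$ is compact and smooth up to its boundary, which is the cut. We also assume that the Dirichlet problem for (\ref{jac}) has no zero mode. Subtracting the area term from the first variation defines $s$:
\be\label{sbrane}
\frac{\theta}{4G}+s=\frac{\tilde g(\nu,k)}{4\tilde G}\,,
\ee
where $\nu$ is the outward unit conormal of $X$.

Suppose that $\Theta=0$ on an open part ${\cal O}$ of the cut, and let $f$ be supported in ${\cal O}$. By (\ref{sbrane}), $k$ is normal to $X$ along ${\cal O}$, and we may choose $\hat k=k$ there. The deformation of $X$ is then the normal field $\xi$ that solves (\ref{jac}) with boundary values $\alpha=f$ and $\beta=0$. Under the deformation $k$ is parallel transported, while $\nu$ changes by $\tilde\nabla_\nu\xi$ plus a vector tangent to $X$. Hence on ${\cal O}$,
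\be
\partial_t\,\tilde g(\nu,k)=\tilde g(k,\tilde\nabla_\nu\xi)=\partial_\nu\beta\,.
\ee
Differentiate (\ref{sbrane}) and use (\ref{ray}) with $\theta=-4Gs$. The result is
\be\label{brane}
\dot s=\Big(2\pi T_{kk}+\frac{4G}{D-2}\,s^2+\frac{\sigma^2}{4G}\Big)f-\CP f\,,\qquad \CP f\equiv-\frac{\partial_\nu\beta}{4\tilde G}\,.
\ee
Restricted focusing \cite{SM} concerns the sign of $\CP f$. We now compute its leading term.

Let $x$ be the distance from the boundary of $X$. For ${\bf u}=(\alpha,\beta)$, the system (\ref{jac}) reads
\be
\partial_x^2{\bf u}+{\bf E}\,\partial_x{\bf u}={\bf A}{\bf u}\,.
\ee
The matrix ${\bf E}$ is diagonal. The tangential operator ${\bf A}$ has the scalar principal symbol $|p|^2$, where $p$ is the transverse momentum. Its only off-diagonal entries are $-Q_{\hat k\hat k}$ and $-Q_{\hat n\hat n}$.

We use the standard factorization of such an operator \cite{LU}, whose recursion is unchanged for a system with scalar principal symbol. It states that $\partial_x{\bf u}=-\Lambda{\bf u}$ modulo smoothing operators. Here $\Lambda$ is a classical pseudodifferential operator with principal symbol $|p|$, and its full symbol is determined by
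\be
\Lambda^2-\partial_x\Lambda-{\bf E}\Lambda={\bf A}\,.
\ee
The terms of degree one in this equation make the symbol $\Lambda_0$ diagonal. The $\beta\alpha$ entry in degree zero is then $2|p|\,\Lambda_{-1}^{\beta\alpha}=-Q_{kk}$. Since $\partial_\nu=-\partial_x$, the operator $\CP$ has order $-1$ and principal symbol $Q_{kk}/(8\tilde G|p|)$.

It remains to evaluate $Q_{kk}$ on ${\cal O}$. Along the cut, $\tilde B^{(k)}_{ij}$ is the null second fundamental form of the lightsheet on the brane. Its square is $\theta^2/(D-2)+\sigma^2$. Extremality gives $\tilde B^{(k)}_{\nu\nu}=-\theta$. The vector $\nu$ is orthogonal to $k$ and to the cut, so it is a combination of $k$ and the normal of the brane. Both are orthogonal to $\tilde\nabla_ik$, the second because the brane has pure tension. Thus $\tilde B^{(k)}_{i\nu}=0$, and the principal symbol of $\CP$ is
\be\label{symbol}
\frac1{8\tilde G\,|p|}\Big(\frac{D-1}{D-2}\,(4Gs)^2+\sigma^2+\tilde R_{kk}\Big)\,.
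\ee

Assume the null energy condition in the bulk, and let $s(y)\ne0$. By (\ref{symbol}), the kernel of $\CP$ near $y'=y$ is asymptotic to a positive multiple of $|y-y'|^{3-D}$, or of $\log(1/|y-y'|)$ if $D=3$. Hence $\CP f(y)>0$ for every nonzero $f\ge0$ supported close enough to $y$. On a shear-free sheet, (\ref{brane}) is then a strict improvement of (\ref{by}).

\section{Physical Implications of the Strengthened Bound}

Consider first a bump $f$ of unit height and width $\Sigma<\ell$, centered at $y$. Its area ${\cal A}=\int f$ is a fixed multiple of $\Sigma^{D-2}$, and (\ref{main}) gives
\be\label{bump}
\CD[f]\ge\kappa\,{\cal A}\,s^2\log\frac\ell\Sigma\,.
\ee
So the conjecture (\ref{conj}) holds in every state obeying (a)--(c), and it holds for every value of $\kappa'$ once $\Sigma$ is small enough. By (\ref{sharp}), the two sides of (\ref{bump}) are asymptotically equal in pure Einstein gravity. The power $\Sigma^{D-2}$ proposed in \cite{FKRST} is thus the right one, but the optimal statement contains a logarithm.

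The origin of the logarithm is easy to see. For $\Sigma\ll z\ll\ell$ the displacement of $X$ is $a\approx{\cal A}P$, and a second factor $P$ carries the effect of the shear back to the boundary. The resulting integral is
\be
\int dz\,dy\;z^{1-D}\,z^{2D-4}P^2=\int\frac{dz}z\int dy\,P(1,y)^2\,,
\ee
so all scales between $\Sigma$ and $\ell$ contribute equally. The last factor equals $I_D$, which provides a second computation of the constant. In particular $I_3=5/(4\pi)$ and $I_4=4/(5\pi)$.

In four dimensions the central charge is $c=\pi L^3/(8\tilde G)$, and (\ref{main}) becomes
\be
\dot s+\frac{12}{5c}\,s^2\int d^2y'\,f(y')\log_+\frac\ell{|y-y'|}\ \le\ 2\pi T_{kk}f\,.
\ee
This is the counterpart of the two dimensional inequality $\dot s+\frac6cs^2f\le2\pi T_{kk}f$. For ${\cal N}=4$ Yang--Mills theory at large $N$ and strong coupling, $\kappa=48/(5N^2)$. Take its plasma at temperature ${\sf T}$, and a flat cut at rest with $k=(\partial_0+\partial_1)/\sqrt2$. Then $|s|$ is the entropy density $\pi^2N^2{\sf T}^3/2$ divided by $\sqrt2$. The bulk is a vacuum solution, so (\ref{sharp}) gives
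\be
-\frac{\delta^2S}{\delta V(y)\,\delta V(y')}=\frac{6\pi^4}5\,N^2{\sf T}^6\,\Big(\log\frac1{{\sf T}|y-y'|}+O(1)\Big)
\ee
at small nonzero separation. Strong subadditivity alone gives only the sign of this quantity.

We turn to finite $G$. For a shear-free sheet and a vacuum bulk, (\ref{brane}) and (\ref{symbol}) say that the coefficient of $s^2$ at large transverse momentum is
\be
\frac{4G}{D-2}\Big(1-\frac{(D-1)(D-2)}{2L|p|}+O(|p|^{-2})\Big)\,.
\ee
The coefficient $4G/(D-2)$, which Bak and Yee reached through an infinite sequence of circles, is therefore the exact contact term for a single warped dimension. No smaller constant would be valid for arbitrarily narrow profiles. The first correction to it is negative.

This settles the question of saturation on the brane. Suppose that the GCEB is saturated on an open piece of a lightsheet. By this we mean that $\Theta=0$ on ${\cal O}$ for the given cut and for all nearby cuts that differ from it only inside ${\cal O}$. Then $\CP f=0$ on ${\cal O}$ for every $f$ supported there, so the symbol (\ref{symbol}) vanishes. Under the null energy condition its three terms are nonnegative, and we conclude that
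\be
\theta=\sigma=s=0\qquad\hbox{on }{\cal O}\,.
\ee
A prescribed entropy current can saturate the GCEB at nonzero expansion, as the example in \cite{BY} shows. The entanglement entropy of a braneworld cannot.

\section{Discussions}

We have shown that the null energy condition in an asymptotically AdS bulk implies a local Bekenstein bound with a negative term quadratic in the entropy flux. The coefficient is fixed by the central charge and is optimal. The charge flux enters in the same way. On a brane, the same bulk shear gives the first correction to the bound of Bak and Yee.

These results hold at leading order in $1/N$ for theories with an Einstein gravity dual, under the regularity assumptions stated in Section 3. We have not proved (\ref{conj}) for arbitrary quantum field theories. The length $\ell$ must depend on the state or the region, since a conformal theory has no scale of its own, and our argument gives no closed formula for it. The brane result requires $\Theta=0$. Some such restriction is necessary, because unrestricted quantum focusing fails on the brane \cite{SMT}.

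The two reductions describe opposite ends of the range of widths. The brane expansion applies for $\Sigma\ll L$, while the decoupled bound should describe a brane for $\Sigma\gg L$. Since $\kappa=4(D-1)I_D\,G/L^{D-2}$, the term in (\ref{bump}) exceeds the one in (\ref{by}) by a factor of order $(\Sigma/L)^{D-2}\log(\ell/\Sigma)$. This suggests that the net quadratic correction is negative for all widths $L\ll\Sigma\ll\ell$. Proving this would require estimates that are uniform in the position of the brane.

\end{document}
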